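# An explicit norm for the renorming characterization of Banach spaces containing $\ell_1(\kappa)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Martínez-Cervantes and Rueda Zoca proved that, for uncountable $\kappa$, a Banach space contains $\ell_1(\kappa)$ if and only if it has an equivalent norm in which every subspace of density less than $\kappa$ admits an exactly $\ell_1$-orthogonal unit vector. We give such a norm by one explicit formula and verify its properties using only the triangle inequality. The same formula gives Godefroy's octahedral renorming of spaces containing $\ell_1$.

## 1. Introduction

Scalars may be real or complex, and $\operatorname{dens}Y$ is the least cardinality of a dense subset of $Y$. We give a new proof of the following theorem, which was proved for real scalars in [1, Theorem 1.3].

**Theorem** (Avilés, Martínez-Cervantes, Rueda Zoca). *Let $X$ be a Banach space and $\kappa$ an uncountable cardinal. The following are equivalent.*

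**(a)** *$X$ contains an isomorphic copy of $\ell_1(\kappa)$.*

**(b)** *There is an equivalent norm $N$ on $X$ such that, for every subspace $Y\subseteq X$ with $\operatorname{dens}Y<\kappa$, some $x\in X$ with $N(x)=1$ satisfies*
$$N(y+rx)=N(y)+|r|\qquad\text{for all } y\in Y\text{ and all scalars } r.$$

### Previous proofs

Godefroy [3] proved that a Banach space contains $\ell_1$ if and only if it has an equivalent *octahedral* norm $N$. This means that for each finite-dimensional subspace $Y$ and each $\varepsilon>0$, some $x$ with $N(x)=1$ satisfies $N(y+rx)\ge(1-\varepsilon)(N(y)+|r|)$ for all $y\in Y$ and all scalars $r$.

Ciaci, Langemets and Lissitsin [2] treated uncountable successor cardinals, obtaining the approximate conclusion $N(y+rx)\ge N(y)+(1-\varepsilon)|r|$. They asked whether one can take $\varepsilon=0$. The Theorem answers that question.

The difficulty lies in (a)$\Rightarrow$(b). The constructions in [1], [2] and [5] all begin by renorming $X$ so that the given copy $E$ of $\ell_1$ or $\ell_1(\kappa)$ becomes isometric. They then obtain a seminorm $p$ from an abstract existence theorem, and finally use the norm $p(x)+\operatorname{dist}(x,E)$. The seminorm is found in one of two ways.

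* **Minimality.** Kadets, Shepelska and Werner [5, Theorem 4.3] use Zorn's lemma to choose a minimal seminorm that is dominated by the norm and agrees with it on $E$. They analyse it through ultrafilter limits of $p(x+re_n)-r$, a convexity argument as $r\to\infty$, and a symmetrization. This is also the method of [2].

* **Injectivity.** In an argument of W. B. Johnson recorded in [5], the basis of $\ell_1$ is sent to the Rademacher functions. This map is extended to $T\colon X\to L_\infty$ by the $1$-injectivity of $L_\infty$, and $p(x)=\|Tx\|$. The proof in [1] replaces $L_\infty$ by $C(K)$, where $K$ is the Stone space of the completion of the free Boolean algebra on $\kappa$ generators. It uses a splitting lemma for that algebra, an orthogonality lemma for $C(K)$, and the $1$-injectivity of $C(K)$ for extremally disconnected $K$.

By [1, Proposition 2.5], every norm produced by the first method is also produced by the second.

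### What is new

The contribution of this note is formula (2) below and its verification. The formula defines the required norm directly from the original norm and any isomorphic copy of $\ell_1(\kappa)$. A single inequality, (5), gives both the triangle inequality and the orthogonality.

The proof needs no injective space, Boolean algebra, measure, ultrafilter, minimal seminorm, compactness argument or form of the Hahn–Banach theorem. The preliminary renorming and the added quotient norm are also unnecessary. No result from the literature is used, and the real and complex cases are identical.

The counting argument and the easy converse in Section 3 are standard. They are the only parts of the proof of the Theorem that use the axiom of choice.

## 2. The norm

Let $(e_\alpha)_{\alpha\in\Gamma}$ be linearly independent unit vectors in a normed space $(X,\|\cdot\|)$. Let $Z$ be their linear span, without taking the closure. Each $z=\sum z_\alpha e_\alpha\in Z$ has finite support $\operatorname{supp}z=\{\alpha:z_\alpha\ne0\}$, and we write $\|z\|_1=\sum|z_\alpha|$. Assume that, for some $M\ge1$,
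$$\|z\|\le\|z\|_1\le M\|z\|\qquad(z\in Z).\tag{1}$$

For a finite, possibly empty, set $F\subseteq\Gamma$ and for $z\in Z$, put
$$\varphi_F(z)=\sum_{\alpha\in F}|z_\alpha|-\sum_{\alpha\notin F}|z_\alpha| .$$
For $x\in X$ define
$$\boxed{\;p_F(x)=\inf_{z\in Z}\big(3M\|x-z\|+\varphi_F(z)\big),\qquad N(x)=\sup_{F\text{ finite}}p_F(x).\;}\tag{2}$$

The idea is to write $\|\cdot\|_1=\sup_F\varphi_F$ on $Z$ and to extend each $\varphi_F$ to $X$ *before* taking the supremum. The infimum in (2) is McShane's classical formula for extending a Lipschitz function [6]. The minus sign in $\varphi_F$ is what produces the orthogonality.

**Proposition.** *$N$ is a norm on $X$, and $\frac13\|x\|\le N(x)\le 3M\|x\|$ for all $x\in X$. Moreover, if $y\in X$, $F\subseteq\Gamma$ is finite, and $z\in Z$ has support disjoint from $F$, then*
$$p_F(y)+\|z\|_1\;\le\; N(y+z)\;\le\; N(y)+\|z\|_1 .\tag{3}$$

**Proof.** *Step 1: bounds and homogeneity.* By (1),
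$$\varphi_F(z)\ge-M\|z\|\ge -M\|x\|-M\|x-z\|.$$
This estimate and the choice $z=0$ in (2) give
$$-M\|x\|\le p_F(x)\le 3M\|x\|.\tag{4}$$
So $p_F$ and $N$ are real-valued, they vanish at $0$, and $N(x)\le3M\|x\|$. For a scalar $t\ne0$, replacing $z$ by $tz$ in (2) shows that $N(tx)=|t|N(x)$. It is also immediate from (2) that $p_F(z)\le\varphi_F(z)$ for $z\in Z$, and hence that $N(z)\le\|z\|_1$.

*Step 2: the key inequality.* We claim that
$$p_F(x+y)\le p_F(x)+N(y)\qquad(x,y\in X).\tag{5}$$
Fix $z\in Z$ and let $G=F\cup\operatorname{supp}z$. For every $w\in Z$,
$$\varphi_F(z+w)\le\varphi_F(z)+\varphi_G(w).$$
Indeed, this holds coordinate by coordinate:

* for $\alpha\in F$ it reads $|z_\alpha+w_\alpha|\le|z_\alpha|+|w_\alpha|$;
* for $\alpha\in G\setminus F$ it reads $-|z_\alpha+w_\alpha|\le-|z_\alpha|+|w_\alpha|$;
* for $\alpha\notin G$ we have $z_\alpha=0$, and both sides equal $-|w_\alpha|$.

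Using $z+w$ in the infimum that defines $p_F(x+y)$, we obtain
$$p_F(x+y)\le\big(3M\|x-z\|+\varphi_F(z)\big)+\big(3M\|y-w\|+\varphi_G(w)\big).$$
The infimum of the second bracket over $w$ is $p_G(y)\le N(y)$. Hence
$$p_F(x+y)\le 3M\|x-z\|+\varphi_F(z)+N(y),$$
and taking the infimum over $z$ proves (5).

*Step 3: the triangle inequality and (3).* Taking the supremum over $F$ in (5) gives $N(x+y)\le N(x)+N(y)$. Since $N(z)\le\|z\|_1$, the right half of (3) follows.

If $\operatorname{supp}z$ is disjoint from $F$, then $p_F(-z)\le\varphi_F(-z)=-\|z\|_1$. So (5) gives
$$p_F(y)\le p_F(-z)+N(y+z)\le-\|z\|_1+N(y+z),$$
which is the left half of (3).

*Step 4: the lower bound.* Let $x\in X$ and $z\in Z$. Applying (3) with $F=\varnothing$ and $y=x-z$, and then (4), gives
$$\|z\|_1-M\|x-z\|\le N(x).$$
Therefore
$$\begin{aligned}
\|x\|&\le M\|x-z\|+\|z\|_1\\
&=\big(3M\|x-z\|-\|z\|_1\big)+2\big(\|z\|_1-M\|x-z\|\big)\\
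&\le\big(3M\|x-z\|+\varphi_\varnothing(z)\big)+2N(x).
\end{aligned}$$
Taking the infimum over $z$ yields $\|x\|\le p_\varnothing(x)+2N(x)\le3N(x)$. $\qquad\blacksquare$

## 3. Proof of the Theorem

**(a)$\Rightarrow$(b).** Take the images of the unit vector basis of $\ell_1(\kappa)$ under an isomorphic embedding into $X$, and normalize them. The resulting family $(e_\alpha)_{\alpha<\kappa}$ satisfies (1) for some $M$. Let $N$ be the equivalent norm given by (2).

Let $Y$ be a subspace with a dense subset $D$ of cardinality less than $\kappa$. For each $y\in D$ and each integer $n\ge1$, choose a finite set $F(y,n)\subseteq\kappa$ with
$$p_{F(y,n)}(y)>N(y)-\tfrac1n .$$
The union of all these sets has cardinality at most $\max(|D|,\aleph_0)<\kappa$. So some $\alpha<\kappa$ belongs to none of them. By (3),
$$N(y)-\tfrac1n+|r|\le N(y+re_\alpha)\le N(y)+|r|$$
for all $y\in D$, all $n$ and all scalars $r$.

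Thus $N(y+re_\alpha)=N(y)+|r|$ for all $y\in D$, and by continuity for all $y\in Y$. Taking $y=0$ and $r=1$ gives $N(e_\alpha)=1$. Hence $x=e_\alpha$ satisfies (b).

**(b)$\Rightarrow$(a).** This is the standard argument; compare [4, Proposition 23] and [2, Proposition 3.2]. We choose vectors $x_\beta$, $\beta<\kappa$, by transfinite recursion. At stage $\beta$, the subspace $Y_\beta=\operatorname{span}\{x_\alpha:\alpha<\beta\}$ has density at most $\max(|\beta|,\aleph_0)<\kappa$. So (b) provides $x_\beta$ with
$$N(y+rx_\beta)=N(y)+|r|\qquad\text{for all }y\in Y_\beta\text{ and all scalars }r.$$
Repeatedly removing the term of largest index shows that $N\big(\sum a_\beta x_\beta\big)=\sum|a_\beta|$ for every finite sum. Since $(X,N)$ is complete, the closed span of the $x_\beta$ in $(X,N)$ is isometric to $\ell_1(\kappa)$. As $N$ is equivalent to the original norm, (a) follows. $\qquad\blacksquare$

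The proof makes no assumption on the cofinality of $\kappa$. As in [1, Theorem 2.3], the vector $x$ is one of the basis vectors of the given copy of $\ell_1(\kappa)$. It has norm one in both the original and the new norm.

## 4. The countable case

For $\kappa=\omega$ and finite-dimensional $Y$, exact equality cannot in general be achieved [1, Proposition 2.4]. In this case formula (2) recovers the renorming theorems of Godefroy [3] and of Kadets, Shepelska and Werner [5, Theorem 4.3]. This section is not needed for the Theorem.

**Corollary.** *Let $(e_n)_{n\in\mathbb N}$ be unit vectors in a Banach space $X$, equivalent to the unit vector basis of $\ell_1$, and let $N$ be given by (2). Then:*

1. *$N(y+re_n)\to N(y)+|r|$ for all $y\in X$ and all scalars $r$, and $N$ is octahedral.*
2. *Every weak\* cluster point $u\in X^{**}$ of $(e_n)$ satisfies $N^{**}(y+u)=N(y)+1$ for all $y\in X$, where $N^{**}$ is the bidual norm.*

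**Proof.** Note that $N(e_n)=1$, by (3) with $y=0$ and $F=\varnothing$. Given $y\in X$ and $0<\varepsilon<1$, choose a finite set $F$ with $p_F(y)>N(y)-\varepsilon$.

For $n\notin F$, inequality (3) shows that $N(y+re_n)$ is within $\varepsilon$ of $N(y)+|r|$. This proves the convergence. If $Y$ is finite-dimensional, the functions $(v,r)\mapsto N(v+re_n)$ are equi-Lipschitz on the compact set $\{(v,r):v\in Y,\ N(v)+|r|=1\}$. They therefore converge to $1$ uniformly on it, so $N$ is octahedral.

By (3) again, $N\ge N(y)+1-\varepsilon$ on the convex set $C=y+\operatorname{conv}\{e_n:n\notin F\}$. The Hahn–Banach separation theorem gives $f\in (X,N)^*$ of norm one with $\operatorname{Re}f\ge N(y)+1-\varepsilon$ on $C$. Since $y+u$ lies in the weak\* closure of $C$, we get $N^{**}(y+u)\ge N(y)+1-\varepsilon$. Now let $\varepsilon\to0$. The reverse inequality holds because $N^{**}(u)\le1$. $\qquad\blacksquare$

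## References

Statement numbers for [1], [2] and [5] refer to the arXiv versions.

[1] A. Avilés, G. Martínez-Cervantes and A. Rueda Zoca, *A renorming characterisation of Banach spaces containing $\ell_1(\kappa)$*, Publ. Mat. **67** (2023), 601–609; arXiv:2104.13858.

[2] S. Ciaci, J. Langemets and A. Lissitsin, *A characterization of Banach spaces containing $\ell_1(\kappa)$ via ball-covering properties*, Israel J. Math. **253** (2023); arXiv:2102.13525.

[3] G. Godefroy, *Metric characterization of first Baire class linear forms and octahedral norms*, Studia Math. **95** (1989), 1–15.

[4] A. J. Guirao, A. Lissitsin and V. Montesinos, *Some remarks on the ball-covering property*, J. Math. Anal. Appl. **479** (2019), 608–620.

[5] V. Kadets, V. Shepelska and D. Werner, *Thickness of the unit sphere, $\ell_1$-types, and the almost Daugavet property*, Houston J. Math. **37** (2011), 867–878; arXiv:0902.4503.

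[6] E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. **40** (1934), 837–842.
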